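\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\cO}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short existence proof for four-shock interactions]
{A Short Existence Proof for the Two-Dimensional Riemann Problem
with Four-Shock Interactions for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Cliffe, Huang, Liu, and Wang proved that the symmetric four-shock
Riemann problem for potential flow has a global admissible solution for all
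incident angles below the detachment angle. We give a short proof of this
theorem for the full range of parameters, using only classical elliptic theory
and Sard's theorem. Each sonic boundary is replaced by a smaller concentric arc
carrying Dirichlet data. The truncated free boundary problem is uniformly
elliptic, and it is solved by continuation on a square. The maximum principle
confines the velocity to a triangle and shows that the shock is convex. The
$C^1$ matching at the sonic arcs then follows from an algebraic inequality, so
no degenerate elliptic equation has to be solved. We also show that every
admissible solution approaches the normal reflection at a linear rate in
$W^{1,1}_{\rm loc}$ as the incident angles tend to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two-dimensional potential flow of a polytropic gas is governed by
\begin{equation}\label{euler}
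\partial_t\rho+\dv(\rho\nabla\Phi)=0,\qquad
\partial_t\Phi+\tfrac12|\nabla\Phi|^2+h(\rho)=B,
\end{equation}
with enthalpy $h(\rho)=\int_1^\rho s^{\gamma-2}\,ds$, sound speed
$c=\rho^{(\gamma-1)/2}$, and $\gamma\ge1$. We consider initial data that are
constant in four sectors, are symmetric about the horizontal axis, and produce
two forward and two backward shocks. The axis acts as a wall, from which two
shocks reflect. Between the reflection points lies a region of nonuniform flow.
It is bounded above by an unknown transonic shock, and on each side it ends at a
sonic arc or at the reflection point itself.

This configuration is among those conjectured by Zhang--Zheng \cite{ZZ};
Li--Zheng \cite{LZ} treated the interaction of four rarefaction waves. Global
solutions of \eqref{euler} with a curved transonic shock were constructed by
Chen--Feldman \cite{CF10,CF18} for regular reflection by a wedge, and by
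Elling--Liu \cite{EL08} and Bae--Chen--Feldman \cite{BCF} for the Prandtl--Meyer
problem. Chen--Cliffe--Huang--Liu--Wang \cite[Theorem~2.1]{CCHLW} solved the
four-shock problem by the method of \cite{CF18,BCF}. That method works directly
with the degenerate equation. It needs weighted estimates near the sonic
boundary in four regimes, cut-off versions of the equation and of the shock
condition, a solvability theory for the resulting nonlinear degenerate problems,
and an iteration set that records all of these estimates.

Our purpose is to prove the same existence theorem without that machinery. The
proof rests on three observations.
\begin{enumerate}[(a)]
\item In the frame of the upstream gas, the shock condition is $x\cdot u=H(u)$,
where $u$ is the velocity and $H$ is convex. This gives planar upper barriers
for the solution and a linear boundary inequality near the corners.
\item Suppose that the potential of each reflected state is prescribed on an arc
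concentric with its sonic circle and inside it. On such an arc the tangential
second derivative is determined by the normal first derivative. This allows the
maximum principles for the flow direction and for ellipticity to be carried up
to the arc. The same truncation works for supersonic, sonic, and subsonic
reflection points.
\item Once the velocity lies in a certain triangle, subsonicity alone forces it
to take the correct value on the sonic arc; see \eqref{sonic}.
\end{enumerate}

Several ideas come from earlier work. The closest precedent for the truncation
is Elling--Liu \cite{EL08}, who also retreat from the sonic arcs and use a degree
argument. They prescribe the pseudo-Mach number on the new boundary, and they
require a supersonic reflection and a further geometric condition. The interior
case of Lemma~\ref{L:ell} is their ellipticity principle \cite{EL05}, and the
shock case has counterparts in \cite{EL08,CF18}. The monotonicity properties of
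the velocity and the separation of the shock from the upstream sonic circle are
central in \cite{CF18,BCF,CCHLW}. Convexity of self-similar shocks is due to
Chen--Feldman--Xiang \cite{CFX}, and level sets of the flow direction are used
for steady shocks in \cite{E26}. The convexity of $H$ is a form of the known
convexity of the shock polar \cite{E10}. We prove every version of these facts
that we need. The optimal regularity and uniform convexity theorems
\cite[Theorems~2.2--2.3]{CCHLW}, which describe a given admissible solution, are
neither used nor reproved here.

Section~\ref{S2} formulates the problem and states the theorem.
Section~\ref{S3} gives the estimates for the truncated problem. In
Section~\ref{S4} we solve that problem and remove the truncation.
Appendix~\ref{AppA} contains the algebra of the shock relations, and
Appendix~\ref{AppB} contains three standard lemmas with their proofs.

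\section{The Riemann Problem and the Main Theorem}\label{S2}

\subsection{Mathematical formulation}
Let $(\xi,\eta)$ be position divided by time, and write
$\Phi=t\big(\varphi(\xi,\eta)+\frac12(\xi^2+\eta^2)\big)$. Then \eqref{euler}
becomes
\begin{equation}\label{pot}
\dv(\rho D\varphi)+2\rho=0,\qquad h(\rho)+\tfrac12|D\varphi|^2+\varphi=B.
\end{equation}
The Rankine--Hugoniot conditions say that $\varphi$ and the normal component of
$\rho D\varphi$ are continuous across a shock. By symmetry we work in
$\R^2_+=\{\eta>0\}$, with $\varphi_\eta=0$ on the \emph{wall} $\{\eta=0\}$.

We normalize the data as in \cite{CCHLW}. State (2) has density $1$ and velocity
$(0,v_2)$, where $v_{\min}<v_2<0$ and
$v_{\min}=-\sqrt{2/(\gamma-1)}\in[-\infty,0)$. Put $V=-v_2$ and $B=V^2/2$. For
incident angles $\bth=(\theta_1,\theta_2)$, the three states in $\R^2_+$ are
$\varphi_2=-\frac12(\xi^2+\eta^2)-V\eta$ and
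\[
\varphi_1=\varphi_2+V\big(\eta-(\xi-\xi_0(\theta_1))\tan\theta_1\big),\qquad
\varphi_3=\varphi_2+V\big(\eta+(\xi+\xi_0(\theta_2))\tan\theta_2\big).
\]
Here
\begin{equation}\label{xi0}
\xi_0(\theta)=\frac{V}{\cos\theta}
\Big(\frac1{(1-\varrho)\sin\theta}-\sin\theta\Big)>V\cot\theta,
\end{equation}
and the density $\varrho\in(0,1)$ ahead of the incident shock solves
$2h(\varrho)\frac{\varrho-1}{\varrho+1}=V^2/\cos^2\theta$. The incident shocks
meet the wall at $\xi=\xi_0(\theta_1)$ and $\xi=-\xi_0(\theta_2)$. The far field
is $\bar\varphi=\min\{\varphi_1,\varphi_2,\varphi_3\}$. If an incident angle is
zero, the corresponding state is omitted.

From now on we denote points by $x=(\xi,\eta+V)$ and set
\[
w=\varphi_2-\varphi,\qquad u=(u_1,u_2)=-Dw,\qquad z=x-u=-D\varphi,\qquad S=Du.
\]
Thus $u$ is the velocity relative to state (2), and the wall condition is
$u_2=V$. Bernoulli's law reads $h=w+x\cdot u-\frac12|u|^2$, so $Dh=Sz$. For
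smooth solutions, \eqref{pot} takes either of the forms
\begin{equation}\label{eq}
\dv(\rho z-x)=2(\rho-1),\qquad\quad A:D^2w=0\quad\text{with }A=c^2I-z\otimes z.
\end{equation}
The smaller eigenvalue of $A$ is $E=c^2-|z|^2$. Since $c^2=1+(\gamma-1)h$,
\begin{equation}\label{E}
E=1+(\gamma-1)\big(w+\tfrac12|x|^2\big)-\tfrac{\gamma+1}2|z|^2,\qquad
DE=(\gamma+1)Sz-2z.
\end{equation}
By the \emph{reflection} of $w$ we mean the extension across the wall that makes
$\varphi$, or equivalently $w+V\eta$, even in $\eta$. It again solves
\eqref{eq}, and $E$ is then even.

\subsection{Regular reflection configurations}\label{S22}
On a shock with upstream state (2) we have $w=0$ and $u=qn$, where $q=|u|>0$ and
$n$ is a unit normal. With $\sigma=x\cdot n$ and $m=z\cdot n=\sigma-q$, the jump
condition and Bernoulli's law are
\begin{equation}\label{RH}
\rho m=\sigma,\qquad h(\rho)=q\sigma-\tfrac12q^2.
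\end{equation}
The entropy condition is $\rho>1$. The next lemma is proved in
Appendix~\ref{AppA}.

\begin{lemma}\label{L:alg}
For each $q>0$, system \eqref{RH} has exactly one solution with $\rho>1$, and
any other solution has $|m|>c$. The solution with $\rho>1$ is smooth in $q$,
$\rho$ increases with $q$, and $\sigma,m,c\to1$ as $q\to0$. With
$p=q\sigma'(q)$,
\begin{equation}\label{mp}
m>0,\qquad p>0,\qquad mp<c^2-m^2 .
\end{equation}
The function $H(u)=|u|\,\sigma(|u|)$ is strictly convex on $\R^2$, and
$DH(qn)=(\sigma+p)n$.
\end{lemma}

The jump and entropy conditions together are therefore
\begin{equation}\label{shock}
w=0,\qquad x\cdot u=H(u),\qquad u\ne0.
\end{equation}
The constant states that satisfy the wall condition and are joined to state (2)
by a straight shock form a one-parameter family:
\[
U_a=(a,V),\qquad W_a=H(U_a)-U_a\cdot x=G(a)-a\xi-V\eta,\qquad G(a)=H(U_a)-V^2 .
\]
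The function $G$ is positive, even, and strictly convex. Call $a$ \emph{weak} if
$G(a)>aG'(a)$. Since $G-aG'$ decreases with $|a|$, the weak numbers form an open
interval centered at $0$.

The reflected states at $(\xi_0(\theta),0)$ correspond to the roots of
$G(a)=a\,\xi_0(\theta)$. The \emph{detachment angle} $\theta^{\rm d}$ is the
largest number such that, for all $\theta\in(0,\theta^{\rm d})$, the incident
state exists and there are two roots. The smaller root $a(\theta)>0$ has the
smaller density and gives the weak reflection. By strict convexity it satisfies
$G'(a)<\xi_0(\theta)$, so it is weak in our sense. If $\xi_0(\theta)>G(1)$, then
$a(\theta)<1$. Hence \eqref{xi0} gives
\begin{equation}\label{small}
a(\theta)\le G(1)V^{-1}\tan\theta\qquad\text{for small }\theta .
\end{equation}
We set $a(0)=0$.

We next describe the arcs that will bound the elliptic region. Let $a\ge0$ be
weak. Write $U_a=qn$ and $\tau=(n_2,-n_1)$, and evaluate $\sigma,m,c,p$ at $q$.
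Put
\[
\ell_*(a)=\sqrt{mp},\qquad
\ell^*(a)=\min\big\{\sqrt{c^2-m^2},\ mn_2/n_1\big\},
\]
where $n_2/n_1=\infty$ if $a=0$. We have $\ell_*<\ell^*$ by \eqref{mp} and the
identity $G-aG'=q(mn_2^2-pn_1^2)$. For $\ell\in(\ell_*,\ell^*]$, define
\[
\zeta=mn+\ell\tau,\qquad P=U_a+\zeta=\sigma n+\ell\tau,\qquad r=|\zeta|.
\]
Then $W_a(P)=0$, $r\le c$, and $\zeta_1>0$, and $P$ lies at height
$\eta=\zeta_2\ge0$. Let $\Gamma$ be the closed arc of $\partial B_r(U_a)$ that
runs clockwise from $P$ to the wall. Along it, $\xi$ and $W_a$ increase.

The vector $b=P-DH(U_a)=\ell\tau-pn$ satisfies
\begin{equation}\label{corner}
b\cdot\zeta=\ell^2-\ell_*^2>0 .
\end{equation}
Since $b_2<0$, it follows that $b_1>0$. This says that
\begin{equation}\label{Gprime}
\xi>G'(a)\ge0\qquad\text{on }\Gamma .
\end{equation}
If $\ell<\ell^*$, then $r<c$ and $P$ is above the wall. If $\ell=\ell^*$, then
$\Gamma$ is the sonic arc when the state is supersonic at the reflection point
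or $a=0$. Otherwise $\Gamma$ is the reflection point itself.

Given weak numbers $a_-\le0\le a_+$ and parameters $\ell_\pm$, we make this
construction on the right with $(a_+,\ell_+)$, and its mirror image on the left
with $(|a_-|,\ell_-)$. We write the resulting objects as
$U_\pm,W_\pm,c_\pm,P_\pm,r_\pm,\Gamma_\pm$, and so on. The abscissa of $P_\pm$
is $\xi_\pm$.

\subsection{Admissible solutions and the main theorem}
Let $\Theta=[0,\theta^{\rm d})^2\setminus\{\mathbf 0\}$. For $\bth\in\Theta$,
take $a_+=a(\theta_1)$, $a_-=-a(\theta_2)$, and $\ell_\pm=\ell^*(|a_\pm|)$.

\begin{definition}\label{D:adm}
A function $\varphi=\varphi_2-w\in C^{0,1}_{\rm loc}(\overline{\R^2_+})$ is an
\emph{admissible solution} if the following hold.
\begin{enumerate}[(i)]
\item A simple open $C^2$ arc
$\Gsh\subset\{\eta>0,\ \xi_-<\xi<\xi_+,\ |x|>1\}$ joins $P_-$ to $P_+$. It is
$C^1$ up to $P_\pm$, where it is tangent to $\{W_\pm=0\}$. Together with
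$\Gamma_\pm$ and the wall, it encloses a domain $\Omega$.
\item $w\in C^3(\Omega)\cap C^2(\cO\setminus(\Gamma_+\cup\Gamma_-))\cap C^1(\cO)$
solves \eqref{eq} in $\Omega$. It satisfies the wall condition, the
Rankine--Hugoniot conditions with state (2) on $\Gsh$, and $w=W_\pm$, $u=U_\pm$
on $\Gamma_\pm$. Outside $\Omega$, we have $w=W_\pm$ where
$\pm(\xi-\xi_\pm)>0$ and $W_\pm>0$, and $\varphi=\bar\varphi$ elsewhere.
\item $E>0$ in $\cO\setminus(\Gamma_+\cup\Gamma_-)$.
\item $0\le w\le\min\{W_+,W_-\}$ and $a_-u_2\le Vu_1\le a_+u_2$ in $\Omega$.
\end{enumerate}
\end{definition}

This is the definition of \cite{CCHLW} in our notation. There
$\varphi_2-W_\pm$ are called $\varphi_5,\varphi_6$, the points $P_\pm$ are
$P_2,P_3$, and $\Gamma_\pm$ are $\Gamma^5_{\rm sonic},\Gamma^6_{\rm sonic}$. The
last two inequalities in (iv) say that $\varphi_2-\varphi$ is nonincreasing in
every direction between $(V,-a_-)$ and $(-V,a_+)$, the directions of the
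straight reflected shocks. By (ii), an admissible solution is a weak solution of
the Riemann problem. The normal reflection is
$\varphi_{\rm norm}=\varphi_2-\max\{W_0,0\}$, with its shock at
$\eta=\eta_0=G(0)/V$.

\begin{theorem}\label{T}
Let $\gamma\ge1$ and $v_2\in(v_{\min},0)$. Then every $\bth\in\Theta$ has an
admissible solution, whose shock $\Gsh$ is the graph of a concave function.
Moreover, admissible solutions converge to $\varphi_{\rm norm}$ in
$W^{1,1}_{\rm loc}(\R^2_+)$ as $\bth\to\mathbf 0$. More precisely, for each
bounded open $K\subset\R^2_+$ and all small $\bth$, every admissible solution
satisfies $\|\varphi-\varphi_{\rm norm}\|_{W^{1,1}(K)}\le C_K|\bth|$.
\end{theorem}

\section{Uniform Estimates for Truncated Solutions}\label{S3}

In this section $a_-\le0\le a_+$ are any weak numbers, and
$\ell_*(|a_\pm|)<\ell_\pm<\ell^*(|a_\pm|)$. A constant is \emph{uniform} if it
depends only on $\gamma$, $V$, and a weak number $\bar a\ge\max|a_\pm|$. In
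particular, it does not depend on $\ell_\pm$. Statements about the right side
have mirror images on the left.

\begin{definition}\label{D:tr}
A \emph{truncated solution} consists of a positive function
$f\in C^1([\xi_-,\xi_+])$, whose graph $\Gsh=\{\eta=f(\xi),\ \xi_-<\xi<\xi_+\}$
joins $P_-$ to $P_+$, and a function $w\in C^1(\cO)$. Here $\Omega$ is enclosed
by $\Gsh$, $\Gamma_\pm$, and the wall. We require $f$ and the reflection of $w$
to be smooth up to the boundary, except at $P_\pm$ and their mirror images, and
\begin{enumerate}[(a)]
\item $A:D^2w=0$ in $\Omega$, and $E>0$, $u_2>0$ in $\cO$;
\item \eqref{shock} holds on $\Gsh$, and $u_2=V$ on the wall;
\item $w=W_\pm$ on $\Gamma_\pm$, and $u(P_\pm)=U_\pm$.
\end{enumerate}
\end{definition}

Fix a truncated solution. Since $u_2>0$, we have $w\ge0$, and $n=u/|u|$ is the
outer normal on $\Gsh$. Differentiating \eqref{shock} along the unit tangent
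$\tau$ gives
\begin{equation}\label{bS}
b\cdot S\tau=0\quad\text{on }\Gsh,\qquad\text{where }
b=x-DH(u)=(x\cdot\tau)\tau-pn .
\end{equation}
The equation $A:S=0$ has two familiar consequences in the plane. First,
$\det S<0$ wherever $S\ne0$. Second, $|S|\le C_e|Se|$ for each fixed vector
$e\neq0$, so differentiating the equation gives
$|A:D^2(u\cdot e)|\le C|D(u\cdot e)|$ locally in $\cO\setminus\{P_\pm\}$. Thus
$u\cdot e$ obeys the strong maximum principle and Hopf's lemma.

\subsection{Monotonicity and convexity}

\begin{lemma}\label{L:mono}
We have $w\le W_a$ for all $a\in[a_-,a_+]$. The velocity $u$ takes values in the
closed triangle $T$ with vertices $0,U_-,U_+$. The function $f$ is concave.
\end{lemma}

\begin{proof}
There are four steps.

\textbf{1.} On $\Gamma_+$, convexity of $G$ and \eqref{Gprime} give
$W_a-W_+\ge(a_+-a)(\xi-G'(a_+))\ge0$. The same holds on $\Gamma_-$. By the
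maximum principle and reflection, a positive maximum of $w-W_a$ would be
attained on $\Gsh$. At that point $U_a-u=D(w-W_a)$ is a nonnegative multiple of
$n$. Hence $U_a=q'n$ with $q'\ge q$, and
$W_a=q'(\sigma(q')-\sigma(q))\ge0=w$, a contradiction.

In particular, $W_j-w$ is nonnegative and vanishes on $\Gamma_j$, for $j=\pm$.
If $\nu$ and $\tau$ are the outer normal and the unit tangent of $\Gamma_j$,
then
\begin{equation}\label{arc}
u=U_j-\lambda\nu\ \text{ with }\lambda\ge0,\qquad
\tau\cdot S\tau=-\lambda/r_j\qquad\text{on }\Gamma_j .
\end{equation}
The second identity comes from differentiating the first along the arc.

\textbf{2.} Put $\omega=u_1/u_2$ and $\omega_\pm=a_\pm/V$. We claim that, for
each $k\in\R$, \emph{every component $K$ of $\{x\in\cO:\omega>k\}$ meets an arc
$\Gamma_j$ with $\omega_j>k$.}

The function $\omega$ attains its maximum $k'$ over $K$ at some $x_0\in K$. Let
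$e=(1,-k')$. Then $u\cdot e\le0$ in $K$, with equality at $x_0$. Suppose that
$u\cdot e$ vanishes somewhere in $K\cap\Omega$. By the strong maximum principle,
its zero set in $K\cap\Omega$ is then open and closed in $\Omega$. So $\omega$
is constant, and the claim holds. The claim also holds if $x_0=P_\pm$. We may
therefore assume that $u\cdot e<0$ in $K\cap\Omega$ and
$x_0\in\partial\Omega\setminus\{P_\pm\}$.

Suppose that $x_0$ is on the shock or on the open wall segment, with tangent
$\tau$. Hopf's lemma gives $Se\ne0$, so $S$ is invertible. Also
$e\cdot S\tau=0$. On the shock, $e$ is parallel to $\tau$, and \eqref{bS} forces
$S\tau=0$. On the wall, $(0,1)\cdot S\tau=0$, and again $S\tau=0$. Both cases
are impossible.

Hence $x_0\in\Gamma_j$ for some $j$. By \eqref{arc},
$V(\omega_j-k')=U_j\cdot e=\lambda\,\nu\cdot e$, so it suffices to exclude the
case $\lambda>0$, $\nu\cdot e<0$. In that case $\tau\cdot S\tau<0$. If $x_0$ is
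off the wall, then $Se=D(u\cdot e)$ is a nonnegative multiple of $\nu$. Thus
$\tau\cdot Se=0$ and $e\cdot Se\le0$, so $S$ is negative semidefinite, contrary
to $\det S<0$. If $x_0$ is on the wall, then $\nu=(-1,0)$, $S_{12}=0$, and
$S_{22}<0$. Thus $S_{11}>0$, and $u\cdot e$ increases along the wall away from
$x_0$, again a contradiction. This proves the claim.

By symmetry, every component of $\{\omega<k\}$ meets an arc $\Gamma_j$ with
$\omega_j<k$.

\textbf{3.} Taking $k=\omega_\pm$ gives $\omega_-\le\omega\le\omega_+$. Suppose
that $x'$ lies to the left of $x''$ on $\Gsh$ and $\omega(x')>k>\omega(x'')$.
By Step~2, a path in $\{\omega>k\}$ joins $x'$ to $\Gamma_+$, and a path in
$\{\omega<k\}$ joins $x''$ to $\Gamma_-$. Their endpoints alternate on the
Jordan curve $\partial\Omega$, so the paths intersect, which is absurd. Thus
$f'=-\omega$ is nonincreasing.

\textbf{4.} At a point of $\Gsh$, choose $a\in[a_-,a_+]$ with $U_a=q'n$. Then
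$0\le W_a=q'(\sigma(q')-\sigma(q))$. So $q\le q'$, that is, $u_2\le V$. The same
bound holds on the wall and, by \eqref{arc}, on the arcs. By the maximum
principle it holds in $\Omega$, and so $u\in T$.
\end{proof}

It follows that $\Omega$ is convex. It lies below $\eta=\eta_0$, because
$0\le w\le W_0$. Thus $x$, $w$, $u$, and $\rho$ are uniformly bounded. Also
$h+\frac12c^2>h+\frac12|z|^2=w+\frac12|x|^2\ge0$, so $\rho$ and $c$ have uniform
positive lower bounds.

We can now derive the inequality that replaces all analysis near the sonic arcs.
Put $z_+=x-U_+$. Subtracting formula \eqref{E} for $W_+$ from the same formula
for $w$ gives
\begin{equation}\label{Ediff}
E=c_+^2-|z_+|^2-(\gamma-1)(W_+-w)-\tfrac{\gamma+1}2\big(|z|^2-|z_+|^2\big).
\end{equation}
For $\xi\ge a_+$, the inclusion $u\in T$ gives
\[
|z|^2-|z_+|^2=|u-U_+|^2+2(\xi-a_+)(a_+-u_1)+2\eta(V-u_2)\ge|u-U_+|^2 .
\]
Since $E>0$ and $w\le W_+$, we conclude that
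\begin{equation}\label{sonic}
|u-U_+|^2\le c_+^2-|x-U_+|^2\qquad\text{in }\cO\cap\{\xi\ge a_+\}.
\end{equation}

\subsection{Strength of the shock and ellipticity}

\begin{lemma}\label{L:low}
The function $u_2$ has a uniform positive lower bound in $\cO$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $x_0$ minimize $|x|$ on $\overline{\Gsh}$, and put $r_0=|x_0|$.
Since $P_\pm\cdot\tau_\pm=\ell_\pm>0$, the point $x_0$ is not an endpoint. Hence
$x_0=r_0n$ and $r_0=\sigma(q(x_0))$. Clearly $r_0>V$. We show that $r_0-1$ has a
uniform positive lower bound, and for this we may assume $V\le1$.

Let $g(r)=\varepsilon(r^{-2}-1+\varepsilon^3)^{2/3}$ and
$\kappa=\frac12\min\{1,\sigma(V)-1\}$. Fix $\varepsilon$ so small that
$g<V\kappa/2$ on $[V,1]$. On that interval $\varepsilon^3\le g<r$, so
\[
1-(r-g)^2\ge1-r^2+\varepsilon^3r^2,\qquad
-\frac{g'}{g}=\frac{4}{3r(1-r^2+\varepsilon^3r^2)} .
\]
By continuity there is a $\delta\in(0,\kappa)$ such that
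\begin{equation}\label{g}
0<g<V\kappa/2,\qquad g'<0,\qquad -g'\big(1-(r-g)^2\big)>g/r
\qquad\text{on }[V,1+\delta].
\end{equation}

Suppose that $r_0\le1+\delta$ and $q(x_0)<g(r_0)$. Let
$\underline w(x)=\int_{|x|}^{r_0}g$. Then $w-\underline w$ is negative just
inside $\Omega$ at $x_0$, so it has a negative minimum on
$\cO\cap\{|x|\le r_0\}$. The minimum is not on $\{|x|=r_0\}$, where
$\underline w=0$. It is not on an arc, where
$w=W_\pm\ge V(\sigma(V)-r_0)\ge V\kappa\ge\underline w$. It is not on the wall,
where $\partial_\eta(w-\underline w)=V(g/|x|-1)<0$.

So the minimum is interior. At that point, with $r=|x|$, we have $u=gx/r$ and
$h=w+rg-\frac12g^2>0$. Hence $c\ge1$, and \eqref{g} gives
\[
0=A:D^2w\ge A:D^2\underline w=-g'\big(c^2-(r-g)^2\big)-c^2g/r>0 .
\]
This contradiction proves that $r_0\ge\min\{1+\delta,\sigma(g(1+\delta))\}>1$.

\textbf{2.} On $\Gsh$ we have
$r_0^2\le\sigma^2+(z\cdot\tau)^2<\sigma^2+c^2-m^2$. The last expression tends to
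$1$ as $q\to0$, so $|u|=q$ is uniformly positive there. On $\Gamma_j$,
\eqref{arc} gives $|u|\ge|U_j\cdot\tau|\ge V\ell_j/r_j$, which is also uniformly
positive. Since $u\in T$, this bounds $u_2$ from below on $\partial\Omega$, and
hence in $\Omega$.
\end{proof}

\begin{lemma}\label{L:ell}
There is a uniform $\delta>0$ with the following property. Let $\chi$ be even in
$\eta$, with $\|\chi\|_{C^2(\R^2)}\le1$ and $\chi\le c_\pm^2-r_\pm^2$ on
$\Gamma_\pm$. Then $E\ge\delta\chi$ in $\cO$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$ be small, and suppose that $E-\delta\chi$ has a negative
minimum at $x_0$. Then $0<E<\delta\chi\le\delta$ at $x_0$, so $|z|$ is uniformly
positive there. Also $x_0\neq P_\pm$, since $E(P_\pm)=c_\pm^2-r_\pm^2$. After
reflection, three cases remain. All quantities below are evaluated at $x_0$, and
all constants are uniform.

\textbf{1.} \emph{An interior point.} Here $DE=O(\delta)$ and
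$A:D^2E\ge-C\delta$. Rotate the axes so that $z=(|z|,0)$ and
$A=\operatorname{diag}(E,c^2)$. From \eqref{E} and $A:S=0$,
\[
S_{11}=\tfrac2{\gamma+1}+O(\delta),\qquad S_{12}=O(\delta),\qquad
S_{22}=O(\delta).
\]
Since $A_{11}=E+z_2^2$, we have $\partial_1A_{11}=O(\delta)$. Therefore
$A:\partial_1S=-\partial_1A:S=O(\delta)$. Differentiating \eqref{E} once more,
\[
A:D^2E=(\gamma+1)|z|\,A:\partial_1S+A:\big[((\gamma+1)S-2I)(I-S)\big]
=-2c^2+O(\delta),
\]
a contradiction.

\textbf{2.} \emph{A point of $\Gsh$.} Here $E_\tau=O(\delta)$ and
$E_n\le C\delta$. Write $z=mn+\ell\tau$, so that $\ell^2=c^2-m^2-E$. By
Lemma~\ref{L:low} and \eqref{mp}, the numbers $m$, $p$, and $\ell^2-mp$ are
uniformly positive. By \eqref{bS}, $S_{\tau\tau}=p\lambda$ and
$S_{n\tau}=\ell\lambda$ for some $\lambda\in\R$. Then
$E_\tau=\ell\big((\gamma+1)(m+p)\lambda-2\big)$, so
\[
(\gamma+1)\lambda=\frac2{m+p}+O(\delta).
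\]
The equation $(\ell^2+E)S_{nn}-2m\ell S_{n\tau}+(m^2+E)S_{\tau\tau}=0$ gives
$S_{nn}=\lambda(2m-m^2p/\ell^2)+O(\delta)$. Consequently
\[
E_n=(\gamma+1)(mS_{nn}+\ell S_{n\tau})-2m
=\frac{2(m^2+\ell^2)(\ell^2-mp)}{(m+p)\,\ell^2}+O(\delta),
\]
which contradicts $E_n\le C\delta$.

\textbf{3.} \emph{A point of $\Gamma_j$.} By \eqref{arc},
$z=(r_j+\lambda)\nu$, and the equation reads $ES_{\nu\nu}=c^2\lambda/r_j$. Since
$E_\nu=|z|((\gamma+1)S_{\nu\nu}-2)\le C\delta$, we have $S_{\nu\nu}\le C$. Thus
$\lambda\le CE$. Now \eqref{Ediff} gives
$\chi\le c_j^2-r_j^2\le E+C\lambda\le CE$, which contradicts $E<\delta\chi$.
\end{proof}

\subsection{Higher derivatives and the corners}

\begin{lemma}\label{L:reg}
Let $x_0\in\cO$ and $0<d\le1$. Suppose that $B_d(x_0)$ misses either
$\overline{\Gsh}$ or $\partial\Omega\setminus\Gsh$, and that $E\ge\lambda>0$ in
$\Omega\cap B_d(x_0)$. Then $|D^kw(x_0)|\le C_kd^{1-k}$ for all $k\ge1$, where
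$C_k$ depends only on $k$, $\lambda$, and uniform constants.
\end{lemma}

\begin{proof}
We rescale the independent and dependent variables by a fixed small multiple of
$d$ and apply Lemma~\ref{B:reg} to the divergence form of \eqref{eq}. In the
interior, and at the wall after reflection, this is immediate. Near $\Gamma_j$
we use polar coordinates about $U_j$ and the unknown $W_j-w$, which vanishes on
the arc.

Near $\Gsh$ we use the partial hodograph transform (cf.\ \cite{KN}). Take
$y=(\xi,w)$ as coordinates and $\eta=Y(y)$ as the unknown. The change of
variables is uniformly bi-Lipschitz, by Lemma~\ref{L:low} and the convexity of
$\Omega$. We have $u=(Y_1,-1)/Y_2$, where subscripts on $Y$ denote derivatives.
With $F=\rho z-x$, equation \eqref{eq} becomes
\[
\partial_{y_1}(Y_2F_1)+\partial_{y_2}(F_2-Y_1F_1)=2(\rho-1)Y_2
\qquad\text{for }y_2>0 .
\]
Its principal part is $-\rho c^{-2}JAJ^{T}:D^2Y$, where
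$J=\partial y/\partial x$. The jump condition $F\cdot n=0$ is the conormal
condition $F_2-Y_1F_1=0$ on $\{y_2=0\}$. So Lemma~\ref{B:reg} applies after a
change of sign.
\end{proof}

\begin{lemma}\label{L:cor}
Suppose that $\ell_+^2-\ell_*(a_+)^2\ge\lambda>0$ and that $E\ge\lambda$ in
$\Omega\cap B_\lambda(P_+)$. Then
\[
0\le W_+-w\le C|x-P_+|^{1+\alpha_0}\qquad\text{in }\cO,
\]
where $C$ and $\alpha_0\in(0,1)$ depend only on $\lambda$ and uniform constants.
\end{lemma}

\begin{proof}
\textbf{1.} Let $\psi=W_+-w$ and $b_+(x)=x-DH(U_+)$. On $\Gsh$, the convexity of
$H$ gives
\begin{equation}\label{lin}
0\le\psi=x\cdot(u-U_+)-\big(H(u)-H(U_+)\big)\le b_+\cdot(u-U_+)=b_+\cdot D\psi .
\end{equation}
Moreover, $b_+\cdot n<0$ on $\Gsh$ near $P_+$. To see this, note that
$x\cdot n_+>0$, $b_+\cdot n_+<0$, and $b_+\cdot\tau_+=x\cdot\tau_+>0$ there. We
have $n\cdot\tau_+\le0$ because $u\in T$. Then $x\cdot n>0$ forces
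$n\cdot n_+>0$, and the assertion follows.

\textbf{2.} Put $d=|x-P_+|$. The convex set $\Omega$ lies in the wedge where
$\zeta_+\cdot(P_+-x)\ge0$ and $n_+\cdot(P_+-x)\ge0$. The vectors $\zeta_+$ and
$n_+$ are uniformly independent. Define
\[
\Lambda=(\zeta_++\kappa n_+)\cdot(P_+-x)-\varepsilon d .
\]
Using \eqref{corner}, choose first $\kappa>0$, then $\varepsilon>0$, and then
$d_0>0$ so small that
\[
\Lambda\ge\varepsilon d,\qquad b_+\cdot D\Lambda<0,\qquad\Lambda_\eta<0
\qquad\text{in }\cO\cap\{0<d\le d_0\}.
\]
We may assume that $d_0<\lambda$, that this set misses $\Gamma_-$, and that
Step~1 applies in it. There $A:D^2\Lambda\le-\varepsilon\lambda/d$. So for small
$\alpha_0$,
\[
A:D^2\Lambda^{1+\alpha_0}\le
(1+\alpha_0)\Lambda^{\alpha_0}d^{-1}(-\varepsilon\lambda+C\alpha_0/\varepsilon)<0 .
\]

Take $M$ such that $\psi\le M\Lambda^{1+\alpha_0}$ on $\{d=d_0\}$. Suppose that
$\psi-M\Lambda^{1+\alpha_0}$ has a positive maximum on $\cO\cap\{d\le d_0\}$. It
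is not interior, and it is not on $\Gamma_+$. It is not on the wall, where
$\psi_\eta=0$. On $\Gsh$ we would have $D\psi=MD\Lambda^{1+\alpha_0}+tn$ with
$t\ge0$, and hence $b_+\cdot D\psi<0$, contrary to \eqref{lin}. This proves the
bound for $d\le d_0$. For $d\ge d_0$ it holds because $\psi$ is bounded.
\end{proof}

\section{Continuation Method and Existence of Admissible Solutions}\label{S4}

\subsection{Solution of the truncated problem}

\begin{proposition}\label{P}
For all $a_\pm$ and $\ell_\pm$ as in Section~\ref{S3}, a truncated solution
exists.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, replace $a_\pm$ by $ta_\pm$, which are weak. Choose smooth
functions $\ell_\pm(t)\in(\ell_*(t|a_\pm|),\ell^*(t|a_\pm|))$ with
$\ell_\pm(1)=\ell_\pm$. We suppress $t$ from the notation. In this proof,
constants may depend on this path of data, but not on $t$ or on the solution.

\textbf{1.} \emph{Reduction to a square.} We describe the graph of $w$ by one
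function $R(\xi,s)$, even in $s\in[-1,1]$, through
\begin{equation}\label{R}
\eta=sR,\qquad w=V(1-s)R .
\end{equation}
The wall is then $s=0$ and the shock is $s=1$. The states $W_\pm$ correspond to
$R_\pm=(G(a_\pm)-a_\pm\xi)/V$, which are positive on $\Gamma_\pm$. On
$\Gamma_+$, the gradient of $s=\eta/R_+$ is a positive multiple of
$sU_++(1-s)(0,V)$. Both $U_+$ and $(0,V)$ have positive counterclockwise
component along $\Gamma_+$, so $s$ is a regular parameter on this arc. The same
is true on $\Gamma_-$.

The arcs and their reflections thus become two disjoint smooth graphs over
$s\in[-1,1]$. Map the region between them onto $Q=(-1,1)^2$ by coordinates
$y=(y_1,s)$, with $y_1$ affine and increasing in $\xi$. This map is smooth in
$t$ and does not depend on $R$.

Let $R^0$ interpolate between $R_-$ and $R_+$ by a fixed partition of unity in
$y_1$, so that $R^0=R_\pm$ near $y_1=\pm1$. Put $R=R^0+v$, with $v$ in the space
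$\mathcal X_\alpha$ of Appendix~\ref{B2}. The exponent $\alpha$ will be chosen
below. With $N=R+sR_s$, formula \eqref{R} gives
\begin{equation}\label{uR}
u=(0,V)-\frac VN\,(RR_\xi,\ R_s),\qquad
\mu:=\frac{VR}N=V(1-s)+su_2 .
\end{equation}
Let $\mathcal U\subset[0,1]\times\mathcal X_\alpha$ be the relatively open set
on which $R$, $N$, $u_2$, and $E$ are positive in $\overline Q\cap\{s\ge0\}$.
Define
\[
\mathcal F(t,v)=\big(A:D^2w,\ (H(u)-x\cdot u)|_{s=1}\big),
\]
regarded as a pair of functions of $y$. The first component is affine in $D^2v$,
with coefficients that are smooth in $(t,y,v,Dv)$. The second is a smooth
function of $(t,y,v,Dv)$, and near the vertices it vanishes when $(v,Dv)=0$.
Hence $\mathcal F:\mathcal U\to\mathcal Y_\alpha$ is smooth.

Let $Z=\mathcal F^{-1}(0)$. Each point of $Z$ gives a truncated solution with
$f=R(\cdot,1)$. Indeed, $N>0$ makes $(\xi,s)\mapsto(\xi,\eta)$ a
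diffeomorphism, and $u(P_\pm)=U_\pm$ because $Dv=0$ at the vertices. The shock
condition is oblique, since $b\cdot n=-p<0$. Difference quotients and Schauder
estimates therefore give smoothness away from the vertices. It remains to check
the hypotheses of Lemma~\ref{B:deg}.

\textbf{2.} \emph{Compactness.} Lemma~\ref{L:ell}, with $\chi$ a small constant,
bounds $E$ from below on $Z$. Lemma~\ref{L:low} does the same for $u_2$. By the
maximum principle and reflection, $R=\eta+w/V$ attains its minimum on
$\Gamma_\pm$ or on $\Gsh$. On $\Gamma_\pm$ it equals $R_\pm$, and on $\Gsh$ it
equals the concave function $f$. So $R$ is bounded above and below, and by
\eqref{uR} so is $N$. In particular, $x\mapsto y$ is bi-Lipschitz with a fixed
constant.

Let $d$ be the distance to the nearest vertex of $Q$. Lemma~\ref{L:reg}, applied
in discs of radius comparable to $d$, gives $|D^kv|\le C_kd^{1-k}$ for $k\geq1$.
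Near the vertices $v=(w-W_\pm)/V$, so Lemma~\ref{L:cor} gives
$|v|\le Cd^{1+\alpha_0}$. Interpolating between $k=0$ and $k=6$, we obtain
\[
|D^kv|\le Cd^{\,1+\alpha_0/2-k}\qquad\text{for }0\le k\le3 .
\]
None of these constants depends on $\alpha$. Hence $Z$ is compact if
$\alpha<\alpha_0/2$.

\textbf{3.} \emph{The Fredholm property.} Let $J=\partial y/\partial x$. By
\eqref{uR}, the derivative of $u$ with respect to $D_yR$ is $-\mu J^T$. At a
point of $Z$, the principal part of $D_v\mathcal F$ is therefore
\[
\dot v\mapsto\big(\mu JAJ^T:D^2\dot v,\ \ \beta\cdot D\dot v|_{s=1}\big),
\qquad\beta=\mu Jb .
\]
On the shock, $D_xs$ is a positive multiple of $n$, so $\beta_2<0$. At $P_\pm$,
the vector $\pm D_xy_1$ is a positive multiple of $\zeta_\pm$, so $\pm\beta_1>0$
by \eqref{corner}. These vertex values depend only on $t$, and Step~2 controls
the ellipticity constants. We can thus fix $\alpha<\alpha_0/2$ so small that, by
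Lemma~\ref{B:lin}, the principal part is invertible at every point of $Z$.

The remaining interior terms are $\dot v$ and $D\dot v$ multiplied by elements
of $\mathcal C^0_{\alpha-1}$. The remaining boundary term is $\dot v$ multiplied
by an element of $\mathcal C^1_0$. All of these are compact operators from
$\mathcal X_\alpha$ to $\mathcal Y_\alpha$. So $D_v\mathcal F$ is Fredholm of
index zero.

\textbf{4.} \emph{The problem at $t=0$.} Here $R^0=\eta_0$, and $v=0$ gives the
solution $w=W_0$. For any solution, Lemma~\ref{L:mono} gives $u_1\equiv0$. Then
$\det S\equiv0$, so $S\equiv0$ and $w=W_0$. In the variables $x$, the
homogeneous linearized problem for $\dot w=V\dot v$ is
\[
A:D^2\dot w=0\ \text{ in }\Omega,\qquad
b\cdot D\dot w=\dot w\ \text{ on }\Gsh,\qquad
\dot w=0\ \text{ on }\Gamma_\pm ,
\]
with $\dot w$ even in $\eta$. Since $b$ points into $\Omega$, the maximum
principle gives $\dot w=0$. So $D_v\mathcal F(0,0)$ is invertible, and
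Lemma~\ref{B:deg} gives a point of $Z$ with $t=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T}: Existence of admissible solutions}
Let $a_\pm,\ell_\pm,P_\pm,\Gamma_\pm$ now be those of Definition~\ref{D:adm}.
The proof has five steps.

\smallskip
\textbf{1.} \emph{The limit.} Choose $\ell^k_\pm\uparrow\ell_\pm$, and let
$(f^k,w^k)$ be truncated solutions given by Proposition~\ref{P}. Extend $f^k$ to
a concave function on $\R$ by the lines $\{W_\pm=0\}$. Extend $w^k$ from the
convex set $\Omega^k$ to a Lipschitz function on $\R^2$. The Lipschitz constants
are uniform, so along a subsequence $f^k\to f$ and $w^k\to w$ locally uniformly.

The function $f$ is concave, it is nonnegative on $[\xi_-,\xi_+]$, and its graph
$\Gsh$ over this interval joins $P_-$ to $P_+$. The sets $\overline{\Omega^k}$
converge to the convex set $\cO$ bounded by $\Gsh$, $\Gamma_\pm$, and the wall.
We have $w=0$ on $\Gsh$ and $w=W_\pm$ on $\Gamma_\pm$.

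Call $\Gamma_j$ \emph{sonic} if $r_j=c_j$. Otherwise call it \emph{subsonic}; it
is then the single point $P_j$ on the wall. Let $K\subset\overline{\R^2_+}$ be a
compact set that misses each sonic $\Gamma_j$. Choose a small even function
$\chi\ge0$ that is positive on $K$ and vanishes near each sonic $\Gamma_j$. For
large $k$, Lemma~\ref{L:ell} applies with this $\chi$ and gives
\begin{equation}\label{EK}
E^k\ge\lambda_K>0\qquad\text{in }K\cap\overline{\Omega^k}.
\end{equation}

\textbf{2.} \emph{The shock stays off the wall.} We claim that
$f'(\xi_+)=-a_+/V$. If $\Gamma_+$ is sonic, then \eqref{sonic} gives
$|u^k-U_+|\le C|x-P_+|^{1/2}$ near $P_+$. The claim follows because
$(f^k)'=-u_1^k/u_2^k$. If $\Gamma_+$ is subsonic, then by \eqref{EK}
Lemma~\ref{L:cor} applies with constants independent of $k$. Hence
\begin{equation}\label{decay}
0\le W_+-w\le C|x-P_+|^{1+\alpha_0}\qquad\text{in }\cO ,
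\end{equation}
and the claim follows because $w=0$ on $\Gsh$.

If $P_+$ lies on the wall, then $a_+>0$. So in every case $f>0$ just to the left
of $\xi_+$. By concavity, $f>0$ on $(\xi_-,\xi_+)$.

\smallskip
\textbf{3.} \emph{Away from $\Gamma_\pm$.} By Step~2, \eqref{EK}, and
Lemma~\ref{L:reg}, all derivatives of $w^k|_{\Omega^k}$ and of $f^k$ are bounded
independently of $k$ near each point of $\cO\setminus(\Gamma_+\cup\Gamma_-)$.
Hence $f$ and $w$ are smooth there. They satisfy \eqref{eq}, \eqref{shock}, the
wall condition, and $E>0$. Property (iv) of Definition~\ref{D:adm} passes to the
limit from Lemma~\ref{L:mono}. On $\Gsh$ we have $q>0$ by Lemma~\ref{L:low}, so
$|x|\ge\sigma(q)>1$.

\smallskip
\textbf{4.} \emph{At $\Gamma_\pm$.} If $\Gamma_+$ is sonic, it lies in
$\{\xi>a_+,\ |x-U_+|=c_+\}$. Inequality \eqref{sonic} passes to the limit and
shows that $u\to U_+$ at $\Gamma_+$.

If $\Gamma_+$ is subsonic, then by Step~2 the shock meets the wall at a positive
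angle. With $d=|x-P_+|$, Lemma~\ref{L:reg} therefore applies to $w^k$, for large
$k$, in discs of radius comparable to $d$. This gives $|D^2w|\le C/d$ near
$P_+$. Interpolation with \eqref{decay} gives $|u-U_+|\le Cd^{\alpha_0/2}$.

The same holds on the left. Thus $w\in C^1(\cO)$, with $u=U_\pm$ on
$\Gamma_\pm$. Since $f'=-u_1/u_2$, the shock is $C^1$ up to $P_\pm$ and is
tangent there to $\{W_\pm=0\}$. Extending $w|_\Omega$ as in
Definition~\ref{D:adm}(ii), we obtain an admissible solution.

\smallskip
\textbf{5.} \emph{The limit $\bth\to\mathbf 0$.} Let $\varphi$ be any admissible
solution. On $\Gsh$ we have $u\neq0$, since otherwise $E=1-|x|^2<0$. As $w\ge0$,
the vector $u/|u|$ is the outer normal. As $E>0$, Lemma~\ref{L:alg} shows that
\eqref{shock} holds. In view of (iv), Steps~1 and~4 of the proof of
Lemma~\ref{L:mono} now apply without change. They give $u\in T$ in $\Omega$.

It suffices to take $K=(-M,M)\times(0,M)$ with $M>\eta_0$ large. For small
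$\bth$, the incident shocks miss $K$, and $\cO\subset\{|\xi|<M\}$. Then $u\in T$
almost everywhere in $K$, so \eqref{small} gives
\[
|w_\xi|\le C|\bth|,\qquad -V\le w_\eta\le0 .
\]
Let $\psi=\varphi_{\rm norm}-\varphi=w-\max\{W_0,0\}$. On $\{\xi=M\}$ we have
$w=\max\{W_+,0\}$. Hence $|\psi|+|\psi_\xi|\le C|\bth|$ in $K$. Finally,
$\psi_\eta\ge0$ for $\eta<\eta_0$ and $\psi_\eta\le0$ for $\eta>\eta_0$.
Therefore $\int_K|\psi_\eta|\le C\sup_K|\psi|\le C|\bth|$. \qed

\appendix

\section{Proof of Lemma~\ref{L:alg}}\label{AppA}

Since $q>0$, system \eqref{RH} forces $\rho\ne1$. It is equivalent to
\[
q^2=2h(\rho)\,\frac{\rho-1}{\rho+1},\qquad m=\frac q{\rho-1},\qquad
\sigma=\rho m .
\]
The first relation defines an increasing diffeomorphism $\rho\mapsto q$ from
$(1,\infty)$ onto $(0,\infty)$. Also $m^2=2h/(\rho^2-1)\to1$ as $\rho\to1$. With
$t=\log\rho$,
\[
k:=\frac{\rho m^2}{c^2}
=\frac t{\sinh t}\cdot\frac1t\int_0^te^{-(\gamma-1)s}\,ds .
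\]
For $t<0$ this gives $m^2/c^2\ge|t|e^{|t|}/\sinh|t|>1$. For $t>0$ it shows that
$k$ is decreasing and less than $1$, so $m<c$.

Differentiating \eqref{RH} in $q$, and using $d\rho/\rho=dh/c^2$, we find
\[
\frac{m+p}{c^2}+\frac{\sigma'-1}m=\frac{\sigma'}\sigma,
\qquad\text{that is,}\qquad p\Big(m+\frac{c^2}\sigma\Big)=c^2-m^2 .
\]
This proves \eqref{mp}. It also gives
\[
(q\sigma)'=\sigma+p=\sigma\Big(1+\frac{1-k/\rho}{1+k}\Big),
\]
which is positive and strictly increasing. Hence $H$ is strictly convex. \qed

\section{Standard Results Used in the Proofs}\label{AppB}

The three lemmas below are of known type. We prove them in the forms used above.
For the linear Schauder and De Giorgi estimates, see
\cite[Chapters~6 and~8]{GT} and \cite{LU}.

\subsection{Quasilinear equations with bounded gradient}
The following estimate belongs to the theory of Ladyzhenskaya--Ural'tseva
\cite{LU}.

\begin{lemma}\label{B:reg}
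Let $v$ be a smooth solution of $\partial_ia^i(y,v,Dv)=a^0(y,v,Dv)$ in the unit
disc, or in its closed upper half. In the latter case, assume that $v=0$ on
$\{y_2=0\}$ or that $a^2(y,v,Dv)=0$ on $\{y_2=0\}$. Suppose that $|Dv|\le M_0$.
Suppose also that, at the points $(y,v(y),Dv(y))$, the derivatives of order
$k\ge0$ of $a^0,a^1,a^2$ are bounded by $M_k$, and the symmetric part of
$a^{ij}=\partial a^i/\partial(\partial_jv)$ is at least $M_0^{-1}I$. Then each
derivative of $v$ is bounded in $\{|y|\le\frac12\}$ in terms of the constants
$M_k$.
\end{lemma}

\begin{proof}
The function $v_1=\partial_1v$ solves a linear equation
$\partial_i(a^{ij}\partial_jv_1+f^i)=0$, with $a^{ij}$ and $f^i$ bounded, and
with a homogeneous Dirichlet or conormal condition. After odd or even
reflection, the De Giorgi and Caccioppoli estimates give
$\int_{B_r}|Dv_1|^2\le Cr^{2\kappa}$ locally, for some $\kappa\in(0,1)$. The
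equation gives $|\partial_{22}v|\le C(1+|Dv_1|)$. By Morrey's lemma, $Dv$,
$a^{ij}$, and $f^i$ are locally bounded in $C^\kappa$. Schauder estimates now
bound $v_1$ in $C^{1,\kappa}$, and the equation bounds $\partial_{22}v$ in
$C^\kappa$. Higher derivatives follow by induction.
\end{proof}

\subsection{A linear mixed problem on the square}\label{B2}
Let $d(y)$ be the distance from $y$ to the nearest vertex of $Q=(-1,1)^2$. For
functions on $Q$, or on its top side, let $\mathcal C^k_\lambda$ be the space
with norm
\[
\sup_y\ d(y)^{-\lambda}\,\big\|v(y+d(y)\,\cdot\,)\big\|_{C^{k,1/2}} .
\]
The inner norm is taken over the part of $B_{1/2}$ where the function is
defined. The space $\mathcal C^k_0$ is a Banach algebra on which smooth
functions act smoothly by composition, and
$\mathcal C^k_0\cdot\mathcal C^k_\lambda\subset\mathcal C^k_\lambda$. The
embedding $\mathcal C^{k+1}_{\lambda'}\subset\mathcal C^k_\lambda$ is compact if
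$\lambda'>\lambda$. Using only functions on $Q$ that are even in $y_2$, set
\[
\mathcal X_\alpha=\{v\in\mathcal C^2_{1+\alpha}(Q):v=0\text{ for }y_1=\pm1\},
\qquad
\mathcal Y_\alpha=\mathcal C^0_{\alpha-1}(Q)\times\mathcal C^1_\alpha(\{y_2=1\}).
\]
Elements of $\mathcal X_\alpha$ are $C^1$ on $\overline Q$, with zero gradient
at the vertices. General results of the following kind, proved by barriers, are
due to Lieberman \cite{Li}.

\begin{lemma}\label{B:lin}
Let $a^{ij}\partial_{ij}$ be uniformly elliptic and invariant under
$y_2\mapsto-y_2$, with $a^{ij}\in\mathcal C^0_0$. Let $\beta\in\mathcal C^1_0$
be continuous on the closed top side, with $\beta_2<0$ and
$\pm\beta_1(\pm1,1)>0$. Then
$Lv=(a^{ij}\partial_{ij}v,\ \beta\cdot Dv|_{y_2=1})$ is an isomorphism from
$\mathcal X_\alpha$ onto $\mathcal Y_\alpha$ for $0<\alpha<\alpha_1$. Here
$\alpha_1>0$ depends only on the ellipticity constants and on a positive lower
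bound for $|\beta_1/\beta_2|$ at the vertices.
\end{lemma}

\begin{proof}
Normalize $\beta_2=-1$. Near the vertex $(1,1)$, let
$\Lambda=(1-y_1)+\kappa(1-y_2)-\kappa^2d$ with $\kappa>0$ small. Then $\Lambda$
is comparable to $d$. As in Lemma~\ref{L:cor}, for small $\alpha$ and small $d$,
\[
a^{ij}\partial_{ij}\Lambda^{1+\alpha}\le-C^{-1}d^{\alpha-1},\qquad
\beta\cdot D\Lambda^{1+\alpha}\le-C^{-1}d^{\alpha}.
\]
The other vertices are treated alike. The maximum principle gives
$|v|\le C(\|Lv\|+\sup|v|)\,d^{1+\alpha}$, and scaled Schauder estimates then
give $\|v\|\le C(\|Lv\|+\sup|v|)$. By Hopf's lemma, $L$ is injective, so the
usual compactness argument removes the term $\sup|v|$. This estimate is uniform
along the segment from $L$ to the operator with $a^{ij}=\delta_{ij}$ and
$\beta=(y_1,-1)$. By the method of continuity, it suffices to solve $Lv=(f,g)$
for that operator. By approximation and the estimate, we may take $f$ and $g$
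smooth and zero near the vertices.

On the functions in $H^1(Q)$ that vanish for $y_1=\pm1$, consider the form
\[
\mathcal B(v,\phi)=\int_QDv\cdot D\phi-\int_{y_2=\pm1}y_1\,\phi\,\partial_1v .
\]
It is bounded, because the last integral equals
$\int_Q\det(Dv,D(y_1y_2\phi))$. It is coercive, because
$\mathcal B(v,v)=\int_Q|Dv|^2+\frac12\int_{y_2=\pm1}v^2$. The Lax--Milgram
theorem gives an even function $v$ with
$\mathcal B(v,\phi)=-\int_Qf\phi-\int_{y_2=\pm1}g\phi$ for all $\phi$. It is
smooth away from the vertices and solves $Lv=(f,g)$. Testing near a vertex with
$(\pm v-M\Lambda^{1+\alpha})^+$, for large $M$, gives $|v|\le Cd^{1+\alpha}$.
Hence $v\in\mathcal X_\alpha$ by the Schauder estimates.
\end{proof}

\subsection{A continuation principle}
The last lemma is a form of the homotopy invariance of Smale's degree modulo two
\cite{Sm}.

\begin{lemma}\label{B:deg}
Let $\mathcal X,\mathcal Y$ be Banach spaces, let
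$\mathcal U\subset[0,1]\times\mathcal X$ be relatively open, and let
$\mathcal F:\mathcal U\to\mathcal Y$ be smooth. Suppose that
$Z=\mathcal F^{-1}(0)$ is compact and that $D_v\mathcal F$ is Fredholm of index
zero on $Z$. Suppose also that $Z$ has exactly one point with $t=0$, and that
$D_v\mathcal F$ is invertible there. Then $Z$ has a point with $t=1$.
\end{lemma}

\begin{proof}
By compactness, there is a finite-dimensional subspace $Y_0\subset\mathcal Y$
with $Y_0+\operatorname{range}D_v\mathcal F=\mathcal Y$ near $Z$. Near $Z$, the
set $\mathcal F^{-1}(Y_0)$ is then a manifold of dimension $\dim Y_0+1$, with
boundary at $t=0,1$. Let $\mathcal N$ be a relatively compact open neighborhood
of $Z$ in this manifold. By Sard's theorem, there are arbitrarily small
$y\in Y_0$ that are regular values of $\mathcal F$ on both $\mathcal N$ and
$\mathcal N\cap\{t=0,1\}$. For such $y$, the set
$\mathcal N\cap\mathcal F^{-1}(y)$ is a compact one-dimensional manifold with
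exactly one boundary point at $t=0$. It must therefore have another at $t=1$.
Now let $y\to0$.
\end{proof}

\end{document}
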